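\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\uh}{\underline{h}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Absence of Splash Singularities for Current-Vortex Sheets in Ideal Incompressible Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
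We study two incompressible ideal plasmas separated by a current-vortex sheet, with or without surface tension, and ask whether one of them can squeeze the other to zero thickness. In three dimensions we prove that this cannot happen while the sheet and the traces from one side stay smooth, provided that a single combination $\omega+\lambda j$ of the vorticity and the current of the trapped plasma lies in $L^1_tL^\infty_x$. If the field lines on the sheet are dense, it suffices that the current be bounded along a sequence of times, and nothing is required of the vorticity. In two dimensions, a plasma whose initial magnetic field does not vanish on the sheet never pinches off, even if the sheet loses its smoothness. The proofs rest on the frozen-in identity for the magnetic field, which turns the motion of each field line on the sheet into a wave map in $1+1$ dimensions.
\end{abstract}

\tableofcontents

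\section{Introduction}
This paper concerns two incompressible, inviscid, perfectly conducting fluids of constant densities $\rho^\pm>0$, governed by the ideal magnetohydrodynamics (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\rho^\pm(\p_tu^\pm+u^\pm\cdot\nabla u^\pm)-B^\pm\cdot\nabla B^\pm+\nabla P^\pm=0&\text{in }\Omega^\pm(t),\\
\p_tB^\pm+u^\pm\cdot\nabla B^\pm-B^\pm\cdot\nabla u^\pm=0&\text{in }\Omega^\pm(t),\\
\dive u^\pm=\dive B^\pm=0&\text{in }\Omega^\pm(t).
\end{cases}
\end{equation}
Here $u^\pm$ is the velocity, $B^\pm$ the magnetic field and $P^\pm$ the total pressure. The fluids fill a fixed smooth connected domain $\DD$ in $\R^3$, or in a quotient of $\R^3$ by a lattice, such as the slab $\T^2\times(-1,1)$. They lie on the two sides of a compact embedded surface $\Gamma(t)\subset\DD$ without boundary. Let $\mathcal N$ be its unit normal pointing into $\Omega^+(t)$, let $\mathcal V$ be its normal speed, and let $\mathcal H=\dive_\Gamma\mathcal N$. The surface is a \emph{current-vortex sheet} when
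\begin{equation}\label{BC}
u^\pm\cdot\mathcal N=\mathcal V,\qquad B^\pm\cdot\mathcal N=0,\qquad P^--P^+=\sigma\mathcal H\qquad\text{on }\Gamma(t),
\end{equation}
where $\sigma\ge0$ is the surface tension coefficient. On $\p\DD$, the velocity and the magnetic field are tangential.

The energy
\begin{equation}\label{energy}
\mathcal E=\frac12\sum_\pm\int_{\Omega^\pm(t)}\big(\rho^\pm|u^\pm|^2+|B^\pm|^2\big)+\sigma|\Gamma(t)|
\end{equation}
is constant, because integration by parts gives
\[
\frac{d\mathcal E}{dt}=-\int_{\Gamma(t)}(P^--P^+)\mathcal V+\sigma\int_{\Gamma(t)}\mathcal H\mathcal V=0.
\]
By a \emph{classical solution} on $[0,T)$ we mean a finite-energy solution which, on each compact time interval, is smooth up to $\Gamma(t)$ from both sides, has bounded derivatives, and decays enough for this computation.

A \emph{splash singularity} is a self-intersection of $\Gamma(t)$ at a finite time, up to which the surface stays locally smooth. We include contact along larger sets (splats) in this term. Our question is whether a current-vortex sheet can form one.

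\subsection{History and background}
\noindent\textbf{An overview of the previous results}

Without surface tension, a priori estimates and local well-posedness for \eqref{MHD}--\eqref{BC} hold under a stability condition of Syrovatskij type; see Coulombel--Morando--Secchi--Trebeschi \cite{CMST} and Sun--Wang--Zhang \cite{SWZ}. Liu--Xin \cite{LX} treated interfaces that need not be graphs, with or without surface tension, and named the study of splash formation among their motivations. Cai--Lei \cite{CL} constructed global solutions in two dimensions.

A fluid bounded by a vacuum can splash. This was discovered for water waves by Castro--C\'ordoba--Fefferman--Gancedo--G\'omez-Serrano \cite{CCFGG} and extended to rotational three-dimensional flows by Coutand--Shkoller \cite{CS14}. For ideal MHD, splashes were constructed by C\'ordoba--Enciso--Hernandez \cite{CEH} in the planar plasma-vacuum problem and by Luo--Yang \cite{LY} in three dimensions with surface tension. In these examples the closing gap contains no fluid.

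When the gap is filled by a second fluid, the situation changes. For planar irrotational flows without magnetic field, Fefferman--Ionescu--Lie \cite{FIL} and Coutand--Shkoller \cite{CS16} proved that there is no splash as long as the interface and the trace of one of the velocities stay smooth. The lower bound for the gap in \cite{FIL} is doubly exponential in time, and \cite[Remark (iii) after Theorem 1.1]{FIL} leaves open self-intersection with loss of smoothness. In the presence of a magnetic field, the only no-splash result we know of is the recent conditional criterion of Hao \cite{Hao} for a two-fluid Euler--MHD interface. We have not been able to compare its hypotheses with ours.

\bigskip
\noindent\textbf{Our results}

The arguments of \cite{FIL,CS16} do not apply to a magnetized gap. The Lorentz force creates vorticity, so the flow is not determined by the sheet strength. Moreover, Alfv\'en waves travel along the sheet, so the sheet strength no longer obeys a Burgers equation.

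We prove that current-vortex sheets nevertheless do not splash, in three dimensions and with vorticity. We also show that the magnetic field supplies two obstructions to contact that have no counterpart for the Euler equations. In three dimensions, a bounded current forces any degeneration to spread along entire field lines. In two dimensions, the magnetic energy alone prevents pinch-off, so the scenario left open in \cite{FIL} cannot split a magnetized fluid.

\subsection{The sheet in Lagrangian coordinates and the main results}
Let $T<\infty$ and let $M$ be a compact surface with a fixed metric. We make two assumptions, of the same kind as in \cite{FIL,CS16}.
\begin{itemize}
\item[(A1)] There is a smooth map $Z:[0,T)\times M\to\DD$ such that $Z(t,\cdot)$ is an embedding with image $\Gamma(t)$. The derivatives of $Z$ of orders $1$ to $5$ are bounded, the induced metrics $g_{ij}=\p_iZ\cdot\p_jZ$ are uniformly positive, and $\dist(\Gamma(t),\p\DD)\ge d_0>0$.
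\item[(A2)] The traces $u^+(t,Z(t,\cdot))$ and $B^+(t,Z(t,\cdot))$ are bounded in $C^3(M)$ for $t<T$.
\end{itemize}
By (A1), $Z$ extends to an immersion $Z(T,\cdot)$, and a splash means that this immersion is not injective. Nothing is assumed about the traces of $u^-$ and $B^-$.

Choose either of the two phases and drop the superscript $\pm$. Write $\omega=\curl u$ and $j=\curl B$, and let $n$ be the unit normal pointing into $\Omega(t)$. The \emph{thickness} of the phase is
\begin{equation}\label{defh}
h(t,\theta)=\min\Big\{h_*,\ \inf\{s>0:Z(t,\theta)+sn(t,\theta)\in\Gamma(t)\}\Big\},\qquad \uh(t)=\inf_{\theta\in M}h(t,\theta),
\end{equation}
where $h_*>0$ is a small constant fixed in Section \ref{prelim}. The Lagrangian flow on the sheet is given by
\[
\p_t\eta(t,y)=u(t,\eta(t,y)),\qquad \eta(0,y)=Z(0,y),\qquad y\in M.
\]

\begin{thm}\label{thm3d}
Let a classical solution of \eqref{MHD}--\eqref{BC} on $[0,T)$ satisfy (A1) and (A2). There is a constant $C$ such that the following hold for either phase and all $t<T$.
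\begin{enumerate}
\item[(1)] $\|u(t,\eta(t,\cdot))\|_{C^2(M)}+\|B(t,\eta(t,\cdot))\|_{C^2(M)}\le C$.
\item[(2)] For every $\lambda\in L^1(0,T)$,
\[
\uh(t)\ge\exp\Big(-C\exp\Big(C\int_0^t\big(|\lambda(s)|+\|\omega(s)+\lambda(s)j(s)\|_{L^\infty(\Omega(s))}\big)\,ds\Big)\Big).
\]
\item[(3)] If every field line of $B(0)$ on $\Gamma(0)$ is dense in $\Gamma(0)$, then
\[
\uh(t)\ge\exp\big(-C\exp\big(C\|j(t)\|_{L^\infty(\Omega(t))}\big)\big).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm3d}, suppose that $Z(T,\cdot)$ is not injective. Then one of the phases satisfies $\uh(t)\to0$ as $t\to T$, and in that phase
\[
\int_0^T\|\omega+\lambda j\|_{L^\infty(\Omega(t))}\,dt=\infty\qquad\text{for every }\lambda\in L^1(0,T).
\]
If its field lines on $\Gamma(0)$ are dense, then also $\|j(t)\|_{L^\infty(\Omega(t))}\to\infty$ as $t\to T$.
\end{cor}

Taking $\lambda=0$ excludes a splash with bounded vorticity, whatever the current does. Taking $\lambda=\pm\rho^{-1/2}$ shows that one Els\"asser vorticity is enough. For comparison, the continuation criterion of Caflisch--Klapper--Steele \cite{CKS} involves both $\omega$ and $j$. The condition in (3) holds, for instance, on a toroidal sheet carrying a linear field of irrational slope.

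In the plane we need neither (A1) nor (A2).

\begin{thm}\label{thm2d}
Consider a classical solution of \eqref{MHD}--\eqref{BC} in $\R^2$ on $[0,T)$, $T\le\infty$, for which $\Gamma(t)$ is a Jordan curve. Let $\Omega(t)$ be a phase whose initial magnetic field has no zero on $\Gamma(0)$. There are $c,C,\epsilon_0>0$, depending only on the initial data, such that for all $t<T$ and $0<\epsilon\le\epsilon_0$ there is a connected set $\Omega_\epsilon(t)\subset\Omega(t)$ with
\begin{equation}\label{core}
|\Omega(t)\setminus\Omega_\epsilon(t)|\le\epsilon,\qquad\dist(\Omega_\epsilon(t),\Gamma(t))\ge c\,e^{-C/\epsilon^2}.
\end{equation}
Consequently the phase never pinches off, in the following sense. Suppose that $\Gamma(t_k)$ converges to a compact set $\Gamma_*$ in the Hausdorff distance. If $q_1,q_2\notin\Gamma_*$ belong to $\Omega(t_k)$ for all large $k$, then they lie in the same component of $\R^2\setminus\Gamma_*$.
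\end{thm}

\begin{rmk}
Assumption (A2) is used only in Proposition \ref{pressure}. If $\Omega^+$ is a vacuum and $P^-=\sigma\mathcal H$, which is the problem of \cite{LZ}, that proposition is immediate. Theorem \ref{thm3d} then holds for the plasma under (A1) alone.
\end{rmk}

\begin{rmk}
In three dimensions we do not exclude a self-intersection at which (A1) or (A2) fails, or at which all the quantities in Corollary \ref{cor} diverge. Theorem \ref{thm2d} does not exclude the collapse of a filament of vanishing area. We have not tried to minimize the number of derivatives in (A1), which is one more than in \cite{FIL}.
\end{rmk}

\subsection{Strategy and organisation of the paper}
\paragraph*{Notations.} In Sections \ref{prelim}--\ref{closing}, positive constants $c,C$ and the constants in $O(\cdot)$ may depend on $T$, $\DD$, $\rho^\pm$, $\sigma$, the initial data and the bounds in (A1)--(A2). They never depend on $t$, on $\lambda$, or on how close different parts of $\Gamma(t)$ are.

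\bigskip
\noindent\textbf{Field lines on the sheet are wave maps}

Our starting point is taken from Luo--Zhang \cite{LZ}. They use the frozen-in identity $B\circ\eta=(B_0\cdot\p)\eta$ of Wang \cite{Wang} and Gu--Wang \cite{GW} \emph{on the boundary}. There it expresses $B$ as a tangential derivative of the flow map, which the surface tension condition then controls.

We combine the same two ingredients in a different way. By the frozen-in identity, the momentum equation on the sheet is a wave equation along each field line. The jump condition determines the tangential part of its forcing from the other side, and the normal part only keeps the field line on $\Gamma(t)$. This is a forced wave map in $1+1$ dimensions. Such maps stay regular, by the characteristic estimate that goes back to Gu \cite{Gu}. Sections \ref{sec:pressure} and \ref{tang} carry this out. The resulting bound is the magnetic analogue of the boundary estimates in \cite{FIL,CS16}.

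\bigskip
\noindent\textbf{An almost conserved volume density}

The wave map estimate bounds the area Jacobian $J$ of $\eta$ from above, but not from below. The particles on the sheet may almost focus and then spread again, so the Eulerian gradient of the velocity is not controlled on the sheet. We therefore estimate the product $m=Jh$, which measures the volume of fluid above a Lagrangian area element. In Section \ref{divcurl} we prove a div-curl estimate in a thin layer, by testing against a rigid motion that is normal to both walls. It applies to every combination of $u$ and $B$. Hence it controls $m$ both in time and along field lines, and Theorem \ref{thm3d} follows in Section \ref{closing}.

\bigskip
\noindent\textbf{Flux through a neck}

In the plane, the closed field lines next to the sheet must pass through every neck, and they carry a fixed flux. The classical length-area argument of Courant and Lebesgue \cite{Courant} converts this into Theorem \ref{thm2d}. This is done in Section \ref{planar}.

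\paragraph*{List of symbols:}
\begin{itemize}
\item $X$: the vector field on $M$ with $dZ(0,\cdot)X=B(0,Z(0,\cdot))$; its flow is $\varphi_s$.
\item $\p_\pm=\p_t\pm\rho^{-1/2}X$.
\item $\gamma(t,\cdot)$: the diffeomorphism of $M$ with $\eta(t,y)=Z(t,\gamma(t,y))$.
\item $J(t,y)>0$: the ratio of the area elements induced by $\eta(t,\cdot)$ and $\eta(0,\cdot)$.
\item $m(t,y)=J(t,y)\,h(t,\gamma(t,y))$.
\item $\dive_\Gamma w=\sum_{i=1,2}\tau_i\cdot(\tau_i\cdot\nabla)w$, where $\tau_1,\tau_2$ is an orthonormal tangent frame.
\end{itemize}

\section{Preliminary Lemmas}\label{prelim}
The first lemma is the frozen-in identity \cite[Lemma 2.4]{LZ}, restricted to the sheet.

\begin{lem}\label{frozen}
We have $B(t,\eta)=X\eta$, and
\begin{equation}\label{wave}
\p_+\p_-\eta=-\rho^{-1}\nabla P(t,\eta).
\end{equation}
\end{lem}
\begin{proof}
Both $B(t,\eta)$ and $X\eta$ solve the linear equation $\p_tb=(b\cdot\nabla)u(t,\eta)$, and they agree at $t=0$. Thus they are equal, and $(B\cdot\nabla B)(t,\eta)=X^2\eta$. Now \eqref{wave} is the momentum equation.
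\end{proof}

The next three lemmas describe the geometry near a thin layer. By \emph{normal coordinates} at $(t,\theta)$ we mean Cartesian coordinates $(x,z)\in\R^2\times\R$ with origin $Z(t,\theta)$ and $e_3=n(t,\theta)$.

\begin{lem}\label{sheets}
There are constants $0<\delta_0\ll r_0\ll\min\{1,d_0\}$ with the following property. In any normal coordinates, each point of $\Gamma(t)$ at distance less than $\delta_0$ from the origin lies on a graph
\[
\{z=f(x):|x|<r_0\}\subset\Gamma(t),\qquad|\nabla f|\le\tfrac14,\quad\|f\|_{C^3}\le C.
\]
Two such graphs are equal or disjoint.
\end{lem}
\begin{proof}
By (A1) there is $r_1>0$ such that each $q\in\Gamma(t)$ lies in an open piece $S_q\subset\Gamma(t)$ which is a graph, with bounded derivatives, over the disc of radius $r_1$ in the tangent plane at $q$. Write the piece $S_0$ through the origin as $z=f_1(x)$.

Let $|q|<\delta_0$, and suppose that the tangent plane at $q$ makes an angle of at least $1/10$ with $\{z=0\}$. The function $z-f_1(x)$ is $O(\delta_0)$ at $q$, and it changes at a rate bounded below as we move on $S_q$ in the direction of steepest slope. If $\delta_0$ is small, it therefore vanishes at some $q'\in S_q$ with $|q'|\le C\delta_0$. Since $\Gamma(t)$ is embedded, $S_q$ and $S_0$ have the same tangent plane at $q'$. The angle is then $O(\delta_0)$, a contradiction.

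So the angle is less than $1/10$, and $S_q$ contains a graph as stated when $\delta_0\ll r_0\ll r_1$. These graphs are open subsets of $\Gamma(t)$. Hence the set on which two of them agree is open and closed in the disc.
\end{proof}

By (A1), each graph is parametrized by $Z(t,\cdot)$ with uniform bounds on the parametrization and its inverse, and it persists for nearby times. We denote by $f_1$ the graph through the origin, so that $f_1(0)=0$ and $\nabla f_1(0)=0$. For a graph $f_i$ we put $N_i=(-\nabla f_i,1)$. We now fix $h_*\ll\delta_0^2$.

\begin{lem}\label{layer}
Use normal coordinates at $(t,\theta)$, and write $h=h(t,\theta)$ and $\ell=h/4$.
\begin{enumerate}
\item[(1)] The set $D=\{|x|<\ell,\ f_1(x)<z<\ell\}$ is contained in $\Omega(t)$.
\item[(2)] Suppose $h<h_*$. Let $f_2$ be the graph through $(0,h)$ and let $p=\nabla f_2(0)$. Then $|p|\le C\sqrt h$, and
\[
D\subset G:=\{|x|<\sqrt h,\ f_1(x)<z<f_2(x)\}\subset\Omega(t),\qquad|z|\le C_1h\ \text{ on }G.
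\]
\item[(3)] The function $h$ is positive and uniformly Lipschitz on $[0,T)\times M$, and it is $C^1$ where $h<h_*$. There, along a curve $(t(\tau),\theta(\tau))$ with $q(\tau)=Z(t(\tau),\theta(\tau))$,
\begin{equation}\label{hdot}
\dot h=\dot t\,\p_tf_2(0)-N_2(0)\cdot(\dot q+h\dot n).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
A point of $\Gamma(t)$ in $D$ would lie on a graph $f>f_1$ with $0<f(0)\le\frac54\ell<h$. This contradicts \eqref{defh}. Since $D$ is connected and meets $\Omega(t)$, (1) follows.

For (2), the graphs are disjoint, so
\[
0<f_2-f_1\le h+p\cdot x+C|x|^2.
\]
If $p\ne0$, taking $x=-\sqrt h\,p/|p|$ gives $|p|\le C\sqrt h$. The bound on $z$ and the inclusion $D\subset G$ follow. A point of $\Gamma(t)$ in $G$ would lie on a graph with $f_1<f<f_2$, so that $0<f(0)<h$. This again contradicts \eqref{defh}.

For (3), on a compact time interval the surfaces $\Gamma(t)$ have tubular neighbourhoods of uniform width. Thus the infimum in \eqref{defh} is positive and lower semicontinuous. When it is at most $h_*$, the normal line meets the next graph transversally, and this intersection persists by the implicit function theorem. Hence $h$ is continuous, and it is $C^1$ on $\{h<h_*\}$. Differentiating the condition that $q+hn$ lies on $\{z=f_2(t,x)\}$ gives \eqref{hdot}. Its right side is at most $C(|\dot t|+|\dot\theta|)$ in absolute value, so $h$ is uniformly Lipschitz.
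\end{proof}

\begin{lem}\label{contact}
If $Z(T,\cdot)$ is not injective, then $\uh(t)\to0$ as $t\to T$ for one of the phases.
\end{lem}
\begin{proof}
Let $Z(T,\theta_1)=Z(T,\theta_2)$ with $\theta_1\ne\theta_2$. Let $(x_t,z_t)$ be the position of $Z(t,\theta_2)$ in normal coordinates at $(t,\theta_1)$, so that $(x_t,z_t)\to0$. For $t$ near $T$ this point lies on a graph $f$. We have $f\neq f_1$, because otherwise $\dist(\theta_1,\theta_2)\le C|(x_t,z_t)|$. The quantity $z_t-f_1(x_t)$ is thus nonzero and continuous in $t$. So it has a fixed sign, which is also the sign of $f(0)$. For the phase on that side, $h(t,\theta_1)\le|f(0)|\le2|(x_t,z_t)|\to0$.
\end{proof}

The last lemma is a local maximum principle that does not depend on the thickness.

\begin{lem}\label{sup}
Let $w$ be smooth and divergence free on $\overline{\Omega(t)}$. If $q\in\Omega(t)$ and $\dist(q,\Gamma(t))\le\delta_0$, then
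\[
|w(q)|\le C\big(\|w\|_{L^\infty(\Gamma(t))}+\|\curl w\|_{L^\infty(\Omega(t))}+\|w\|_{L^2(\Omega(t))}\big).
\]
\end{lem}
\begin{proof}
Let $O$ be the ball of radius $r_0$ about $q$. Define $w^\sharp=-\curl\Delta^{-1}(1_{\Omega\cap O}\curl w)$, using the Newtonian potential in $\R^3$. Then $w^\sharp$ is continuous, $|w^\sharp|\le C\|\curl w\|_{L^\infty}$ on $O$, and $w-w^\sharp$ is harmonic in $\Omega\cap O$. Let $\phi$ be a component of $\pm(w-w^\sharp)$, and let $k>\sup_{\Gamma\cap O}|w-w^\sharp|$. The function $(\phi-k)_+$, extended by zero outside $\Omega$, is subharmonic in $O$. The mean value inequality gives the claim.
\end{proof}

\section{Pressure Estimates}\label{sec:pressure}
We have no elliptic estimate for the pressure that is uniform in the thickness. What we need on the sheet comes from the jump condition instead.

\begin{prop}\label{pressure}
For either phase, there are time-dependent one-forms $\pi_0,\pi_1$ on $M$ such that
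\[
d\big(P(t,Z(t,\cdot))\big)=\p_t\pi_1+\pi_0,\qquad\|\pi_1(t)\|_{C^3}+\|\pi_0(t)\|_{C^2}\le C.
\]
\end{prop}
\begin{proof}
Put $\bar u=u^+(t,Z)$ and $\bar B=B^+(t,Z)$. By \eqref{BC}, $\bar u=\p_tZ+dZ(W)$ and $\bar B=dZ(Y)$ for some vector fields $W,Y$ on $M$. These are bounded in $C^3$ by (A1)--(A2). The momentum equation and the chain rule give
\[
\p_i\big(P^+(t,Z)\big)=\p_iZ\cdot\big(Y\bar B-\rho^+(\p_t+W)\bar u\big).
\]
For $P^+$ we may therefore take
\[
(\pi_1)_i=-\rho^+\p_iZ\cdot\bar u,\qquad(\pi_0)_i=\rho^+\p_t\p_iZ\cdot\bar u+\p_iZ\cdot(Y\bar B-\rho^+W\bar u).
\]
For $P^-$ we add $\sigma\,d(\mathcal H\circ Z)$ to $\pi_0$. This form is bounded in $C^2$ by (A1).
\end{proof}

\section{Tangential Estimates}\label{tang}
In this section we control the flow on the sheet, using no information from the interior of the phase.

\begin{prop}\label{wavemap}
The maps $\gamma$, $\p_t\gamma$ and $X\gamma$ are bounded in $C^2(M)$, uniformly for $t<T$.
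\end{prop}

Since $u(t,\eta)=\p_tZ+dZ(\p_t\gamma)$ and $B(t,\eta)=dZ(X\gamma)$, this implies Theorem \ref{thm3d}(1). It also gives $\|J(t,\cdot)\|_{C^1}\le C$. Together with Lemma \ref{layer}(3), we obtain
\begin{equation}\label{mlip}
0<m\le C,\qquad m(t,\cdot)\text{ is uniformly Lipschitz on }M.
\end{equation}

\subsection{The wave map system}
Differentiate $\eta=Z(t,\gamma)$ twice in local coordinates on $M$, writing derivatives of $Z$ as subscripts:
\[
\p_+\p_-\eta=Z_{tt}+2Z_{tk}\p_t\gamma^k+Z_{kl}\p_+\gamma^k\p_-\gamma^l+Z_k\p_+\p_-\gamma^k.
\]
Let $\Gamma^i_{kl}$ be the Christoffel symbols of $g(t)$. For a vector field $\xi$ along $\gamma$, set
\[
\nabla_\pm\xi^i=\p_\pm\xi^i+\Gamma^i_{kl}(t,\gamma)\,\p_\pm\gamma^k\xi^l.
\]
Taking the inner product of \eqref{wave} with $Z_i$ and using Proposition \ref{pressure}, we find
\[
g_{ik}\nabla_\pm\p_\mp\gamma^k=-\rho^{-1}(\p_t\pi_1+\pi_0)_i-Z_i\cdot Z_{tt}-2Z_i\cdot Z_{tk}\p_t\gamma^k,
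\]
with all coefficients evaluated at $(t,\gamma)$. Let $\zeta=-\rho^{-1}g^{-1}\pi_1$, a vector field bounded in $C^3$. The equation becomes
\[
\nabla_\pm\p_\mp\gamma=\p_t\zeta+c_0+c_1\p_t\gamma,
\]
where the tensors $c_0,c_1$ are bounded in $C^2$.

We have no bound for $\p_t\zeta$, so we remove it by setting $\xi_\pm=\p_\pm\gamma-\zeta(t,\gamma)$. Since $\nabla_\mp(\zeta(t,\gamma))=\p_t\zeta+(\nabla\zeta)\p_\mp\gamma$, we arrive at
\begin{equation}\label{system}
\begin{aligned}
\p_t\gamma&=\zeta+\tfrac12(\xi_++\xi_-),\\
\nabla_\mp\xi_\pm&=c_0+c_1\big(\zeta+\tfrac12(\xi_++\xi_-)\big)-(\nabla\zeta)(\zeta+\xi_\mp).
\end{aligned}
\end{equation}
The right sides are affine in $(\xi_+,\xi_-)$, with coefficients bounded in $C^2$.

\subsection{Estimates along characteristics}
The quadratic Christoffel term drops out of the evolution of the length:
\[
\p_\mp|\xi_\pm|_g^2=2g(\nabla_\mp\xi_\pm,\xi_\pm)+(\p_tg)(\xi_\pm,\xi_\pm)\le C\big(1+|\xi_+|_g^2+|\xi_-|_g^2\big).
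\]
We integrate along the integral curves of $\p_\mp$ and take the supremum over $M$. Gronwall's inequality then gives $|\xi_\pm|\le C$.

Now embed $M$ in a Euclidean space. Then $\UU=(\gamma,\xi_+,\xi_-)$ is a vector-valued function with values in a fixed compact subset of $TM\oplus TM$. In terms of ordinary derivatives, \eqref{system} reads
\[
\p_t\gamma=\mathcal F_0(t,\UU),\qquad\p_\mp\xi_\pm=\mathcal F_\pm(t,\UU),
\]
where $\mathcal F_0(t,\cdot)$ and $\mathcal F_\pm(t,\cdot)$ are bounded in $C^2$ on that compact set. The characteristics are given by the flow of the fixed smooth field $X$. Integrating along them and using the chain rule, we get
\[
\|\UU(t)\|_{C^1}\le C+C\int_0^t\|\UU\|_{C^1},\qquad
\|\UU(t)\|_{C^2}\le C+C\int_0^t\big(\|\UU\|_{C^1}^2+\|\UU\|_{C^2}\big).
\]
Two more applications of Gronwall's inequality give $\|\UU\|_{C^2}\le C$. As $\p_\pm\gamma=\zeta(t,\gamma)+\xi_\pm$, Proposition \ref{wavemap} follows. \qed

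\subsection{Return to Eulerian coordinates}
The Eulerian traces may degenerate where $J$ is small, but only at a polynomial rate.

\begin{lem}\label{taylor}
Let $w=\alpha u+\beta B$ with $|\alpha|+|\beta|\le1$. Use normal coordinates at $(t,\gamma(t,y_0))$, and put $U(x)=w(t,x,f_1(x))$ and $J_0=J(t,y_0)$. Then, for $|x|<r_0$,
\[
|\nabla U(0)|\le CJ_0^{-1},\qquad|U(x)-U(0)-\nabla U(0)x|\le CJ_0^{-4}|x|^2.
\]
\end{lem}
\begin{proof}
Let $x(y)$ be the horizontal part of $\eta(t,y)$, for $y$ in a ball of fixed radius about $y_0$. This map is bounded in $C^2$, and its Jacobian at $y_0$ is comparable to $J_0$. So its differential at $y_0$ has an inverse of norm at most $C/J_0$. By the inverse function theorem, it has a local inverse on $\{|x|\le cJ_0^2\}$ whose first and second derivatives are bounded by $CJ_0^{-1}$ and $CJ_0^{-3}$. Composing with $w(t,\eta)$, which is bounded in $C^2$, proves both claims on this disc. For $|x|>cJ_0^2$, the left side of the second inequality is at most $C+C|x|/J_0\le CJ_0^{-4}|x|^2$.
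\end{proof}

\section{Div-Curl Estimates in a Thin Layer}\label{divcurl}
This section takes place at a fixed time and does not use the equations. We show that, for a divergence-free field, stretching along the sheet is compensated by compression across the layer, up to a logarithmic error. We keep the notation of Lemma \ref{layer}.

\begin{prop}\label{thin}
Let $w$ be smooth and divergence free on $\overline{\Omega(t)}$, and let $A,L\ge1$. Assume that:
\begin{enumerate}
\item[(a)] $|w|\le C$ on $\Gamma(t)$, and $x\mapsto N_i(x)\cdot w(x,f_i(x))$ has Lipschitz constant at most $C$ for $i=1$, and also for $i=2$ if $h<h_*$;
\item[(b)] $|w|+|\curl w|\le CA$ at the points of $\Omega(t)$ within distance $\delta_0$ of the origin;
\item[(c)] $U(x)=w(x,f_1(x))$ satisfies $|\nabla U(0)|\le L$ and $|U(x)-U(0)-\nabla U(0)x|\le L|x|^2$ for $|x|\le h$.
\end{enumerate}
Put $V=N_2(0)\cdot(w(0,h)-w(0))$ if $h<h_*$, and $V=0$ if $h=h_*$. Then
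\begin{equation}\label{key}
\Big|\dive_\Gamma w(0)+\frac Vh\Big|\le CA\log\frac Lh.
\end{equation}
\end{prop}

Subtracting a constant from $w$ affects neither side of \eqref{key}, and subtracting $w(0)$ preserves (a)--(c). So we assume $w(0)=0$. By (a), $|V|\le C$ and
\begin{equation}\label{normal}
N_1\cdot w=O(|x|)\ \text{ on }z=f_1,\qquad N_2\cdot w=V+O(|x|)\ \text{ on }z=f_2.
\end{equation}
If $h=h_*$, we set $p=0$ and ignore all statements about $f_2$.

\subsection{A rigid motion adapted to the layer}
Define
\[
K(x,z)=\Big(-\frac{zp}{h},\ 1+\frac{p\cdot x}{h}\Big),\qquad\Phi=K\cdot w-\frac{Vz}{h}.
\]
Then $K(0,0)=N_1(0)$ and $K(0,h)=N_2(0)$. By Lemma \ref{layer}, $|K|\le C$ on $D$ and on $G$. The matrix $\nabla K$ is antisymmetric and $\dive w=0$, so
\[
\nabla(K\cdot w)-K\times\curl w=K\cdot\nabla w-w\cdot\nabla K=\curl(w\times K).
\]
Therefore
\begin{equation}\label{identity}
\nabla\Phi=K\times\curl w+\curl(w\times K)-\frac Vhe_3,\qquad\Delta\Phi=\dive(K\times\curl w).
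\end{equation}

\begin{lem}\label{Phi}
We have $|\Phi(x,f_1(x))|\le C|x|$ for $|x|\le\ell$, and $|\Phi|\le CAh\log(1/h)$ in $D$.
\end{lem}
\begin{proof}
On the lower graph, $z=O(|x|^2)$, and $w_3=N_1\cdot w+\nabla f_1\cdot(w_1,w_2)=O(|x|)$ by \eqref{normal}. Hence
\begin{equation}\label{walls}
|\Phi|\le C\big(|x|+|x|^2/h\big)\qquad\text{for }|x|\le\sqrt h
\end{equation}
on this graph, which gives the first claim. If $h=h_*$, the second claim follows from (b), since $h_*$ is a fixed constant. So let $h<h_*$.

On the upper graph, for $|x|\le\sqrt h$,
\[
K=\frac zh(-p,1)+\frac{h+p\cdot x-z}{h}\,e_3=\frac zhN_2(x)+O\big(|x|+|x|^2/h\big).
\]
By \eqref{normal}, the bound \eqref{walls} holds there too. Thus $|\Phi|\le C(h+|x|^2/h)$ on both graphs. On the lateral boundary of $G$ we have $|x|^2/h=1$, and $|\Phi|\le CA$ by (b).

Let $\Phi^\sharp=\Delta^{-1}\dive(1_GK\times\curl w)$. It is continuous, and for $q\in\overline G$,
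\[
|\Phi^\sharp(q)|\le CA\int_G\frac{dq'}{|q-q'|^2}\le CA\int_{|z|<2C_1h}\log\Big(1+\frac{4h}{z^2}\Big)dz\le CAh\log\frac1h.
\]
By \eqref{identity}, $\Phi-\Phi^\sharp$ is harmonic in $G$. So is
\[
\mathcal B=C_2A\Big(h\log\frac1h+\frac{|x|^2-2z^2+2C_1^2h^2}{h}\Big).
\]
Since $|z|\le C_1h$, the bounds above give $|\Phi-\Phi^\sharp|\le\mathcal B$ on $\p G$ when $C_2$ is large. By the maximum principle the same holds in $G$. In $D$ we have $|x|\le h$, so $\mathcal B\le CAh\log(1/h)$ there.
\end{proof}

\subsection{Testing against a dipole}
Let $r=\ell^2/L$, which is at most $\ell/4$. Let $\chi\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and define
\[
\Psi_r(x,z)=\frac1{2\pi}\frac{z+r}{(|x|^2+(z+r)^2)^{3/2}},\qquad\Psi=\chi\Big(\frac{|x|}\ell\Big)\chi\Big(\frac z\ell\Big)\Psi_r,\qquad\psi(x)=\Psi(x,f_1(x)).
\]
The function $\Psi_r$ is harmonic away from $(0,-r)$. Put $\varrho=|(x,z)|+r$. In the region $z\ge-|x|/4$, which contains $\overline D$, we have $|\nabla^k\Psi_r|\le C\varrho^{-2-k}$ for $k\le2$. Consequently
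\begin{equation}\label{Psi}
|\nabla\Psi|\le C\varrho^{-3},\qquad\int_D|\nabla\Psi|\le C\log\frac\ell r,\qquad\int_D|\Delta\Psi|\le\frac C\ell.
\end{equation}
Note that $\log(\ell/r)\le C\log(L/h)$.

The restriction $\Psi_r(x,0)$ is the Poisson kernel of the half-space. Put $\psi_0(x)=\chi(|x|/\ell)\Psi_r(x,0)$. Since $f_1=O(|x|^2)$ and $\nabla f_1=O(|x|)$, we have, for $|x|\le\ell$,
\begin{equation}\label{psi}
\begin{gathered}
\int\psi_0\,dx=1+O(r/\ell),\qquad|\nabla\psi_0|\le\frac{Cr}{(|x|+r)^4},\\
|\psi-\psi_0|\le\frac C{|x|+r},\qquad|\nabla(\psi-\psi_0)|\le\frac C{(|x|+r)^2}.
\end{gathered}
\end{equation}

We multiply the first identity in \eqref{identity} by $\nabla\Psi$ and integrate over $D$:
\begin{equation}\label{tested}
\underbrace{\int_D\nabla\Phi\cdot\nabla\Psi}_{I_0}=\underbrace{\int_D(K\times\curl w)\cdot\nabla\Psi}_{I_1}+\underbrace{\int_D\curl(w\times K)\cdot\nabla\Psi}_{I_2}\underbrace{-\frac Vh\int_D\p_z\Psi}_{I_3}.
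\end{equation}
When we integrate by parts, only the lower graph contributes a boundary term. Its outward area element is $-N_1\,dx$.

\paragraph*{Control of $I_0$ and $I_1$:} By Green's formula, Lemma \ref{Phi} and \eqref{Psi},
\[
|I_0|\le\int_{|x|<\ell}\frac{C|x|}{(|x|+r)^3}\,dx+\int_D|\Phi||\Delta\Psi|\le CA\log\frac Lh.
\]
By (b) and \eqref{Psi}, $I_1$ obeys the same bound.

\paragraph*{Control of $I_3$:} By \eqref{psi} and $r/\ell\le\ell$,
\[
I_3=\frac Vh\int\psi\,dx=\frac Vh\big(1+O(\ell)\big)=\frac Vh+O(1).
\]

\paragraph*{Control of $I_2$:} On the lower graph, let
\[
\TT=N_1\times(w\times K)=(N_1\cdot K)w-(N_1\cdot w)K.
\]
A prime will denote the horizontal part of a vector. The field $\TT$ is tangent to the graph, so $\TT\cdot\nabla\Psi=\TT'\cdot\nabla\psi$. The divergence theorem gives
\[
I_2=-\int\TT'\cdot\nabla\psi\,dx.
\]
We can write $\TT'(x)=\mathcal M(x)U(x)$ with a $2\times3$ matrix $\mathcal M$. It satisfies $|\mathcal M|\le C$ and $|\nabla\mathcal M|\le C/\ell$, and $\mathcal M(0)$ is the horizontal projection. By (a), (c) and $U(0)=0$,
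\[
|\TT'|\le C,\qquad|\TT'(x)-\nabla U'(0)x|\le\frac{CL}{\ell}|x|^2\qquad\text{for }|x|\le\ell.
\]
By the first bound and \eqref{psi}, replacing $\psi$ with $\psi_0$ changes $I_2$ by $O(\log(\ell/r))$. By the second bound and an integration by parts,
\[
-\int\TT'\cdot\nabla\psi_0\,dx=\dive U'(0)\int\psi_0\,dx+O\Big(\frac{Lr}\ell\log\frac\ell r\Big).
\]
Now $\dive U'(0)=\dive_\Gamma w(0)=O(L)$, and $Lr/\ell=\ell\le1$. Hence
\[
I_2=\dive_\Gamma w(0)+O\Big(\log\frac Lh\Big).
\]

Inserting these four estimates into \eqref{tested} proves Proposition \ref{thin}. \qed

\section{Closing the Estimates}\label{closing}
By \eqref{mlip}, we can fix $C_0$ so that
\[
\Lambda(t,y):=\log\frac{C_0}{m(t,y)}\ge1.
\]
Since $J\le C$, we have $h(t,\gamma(t,y))\ge e^{-C\Lambda(t,y)}$. It therefore suffices to bound $\Lambda$ from above. The next proposition does this on the whole surface swept out by a field line.

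\begin{prop}\label{main}
Let $t(\tau)\in[0,T)$ and $s(\tau)\in\R$ be absolutely continuous on a compact interval, and let $y\in M$. Then, for almost every $\tau$,
\[
\Big|\frac d{d\tau}\log\Lambda\big(t(\tau),\varphi_{s(\tau)}y\big)\Big|\le C\Big(|\dot t|+|\dot s|+\|\dot t\,\omega+\dot s\,j\|_{L^\infty(\Omega(t(\tau)))}\Big).
\]
\end{prop}

\subsection{Evolution of the volume density}
The functions $J$ and $h$ are positive and locally Lipschitz. So they, and $\log\Lambda$, are absolutely continuous along the curve. Fix an interior $\tau$ at which $t$, $s$ and the restriction of $h$ are differentiable. If $\dot t=\dot s=0$ there is nothing to prove, so by homogeneity we may assume $|\dot t|+|\dot s|=1$. At the time $t=t(\tau)$, put
\[
w=\dot t\,u+\dot s\,B,\qquad A=1+\|\curl w\|_{L^\infty(\Omega(t))}.
\]
By Lemma \ref{frozen}, the point $q=\eta(t,\varphi_sy)$ has velocity $\dot q=w(q)$. We use normal coordinates at this point.

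\paragraph*{Derivative of $J$:} The usual formula for the area element is $\p_t\log J=\dive_\Gamma u$. By Lemma \ref{frozen}, $\eta(t,\cdot)$ conjugates $\varphi_s$ to the flow of $B(t)$ on $\Gamma(t)$. Comparing the Jacobians of these two flows gives
\[
X\log J=(\dive_{\Gamma(t)}B(t))\circ\eta(t,\cdot)-(\dive_{\Gamma(0)}B(0))\circ\eta(0,\cdot).
\]
Hence $\frac d{d\tau}\log J=\dive_\Gamma w(0)+O(1)$.

\paragraph*{Derivative of $h$:} If $h=h_*$, then $h$ is at its maximum, so $\dot h=0=V$. If $h<h_*$, then \eqref{BC} gives $\dot t\,\p_tf_2(0)=N_2(0)\cdot w(0,h)$. Also $|\dot n|\le C$, by (A1) and Proposition \ref{wavemap}. Thus \eqref{hdot} gives $\dot h=V+O(h)$. In both cases,
\begin{equation}\label{mdot}
\frac d{d\tau}\log m=\dive_\Gamma w(0)+\frac Vh+O(1).
\end{equation}

\paragraph*{The div-curl estimate:} We check the hypotheses of Proposition \ref{thin}. Condition (a) follows from Theorem \ref{thm3d}(1) and (A1), because $N_i\cdot w=\dot t\,N_i\cdot\p_tZ$ on each graph. Condition (b) follows from Lemma \ref{sup} and the conservation of \eqref{energy}. Condition (c) holds with $L=CJ^{-4}$ by Lemma \ref{taylor}.

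Since $J\ge m$ and $h\ge m/C$, we have $\log(L/h)\le C\Lambda$. Now \eqref{key} and \eqref{mdot} give $|\dot\Lambda|\le CA\Lambda$, which is Proposition \ref{main}. \qed

\subsection{Propagation in time: proof of Theorem \ref{thm3d}(2)}
Take $t(\tau)=\tau$ and $s(\tau)=\int_0^\tau\lambda$. Since $\Lambda(0,\cdot)\le C$, Proposition \ref{main} gives
\[
\log\Lambda(t,\varphi_{s(t)}y)\le C+C\int_0^t\big(1+|\lambda|+\|\omega+\lambda j\|_{L^\infty}\big).
\]
Both $\varphi_{s(t)}$ and $\gamma(t,\cdot)$ map $M$ onto itself, so the claim follows. \qed

\subsection{Propagation along field lines: proof of Theorem \ref{thm3d}(3)}
Fix $t<T$. Taking $t(\tau)$ constant and $s(\tau)=\tau$ in Proposition \ref{main}, we get
\begin{equation}\label{along}
\Lambda(t,y)\le\Lambda(t,\varphi_sy)\exp\big(C|s|(1+\|j(t)\|_{L^\infty})\big)\qquad\text{for all }y\in M,\ s\in\R.
\end{equation}
It remains to find on each field line a point where $\Lambda$ is bounded.

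Let $S=\{q\in\Omega(t):\dist(q,\Gamma(t))<h_*\}$. Joining a point of $S$ to a nearest point of $\Gamma(t)$, we can write it as $Z(t,\theta)+s'n(t,\theta)$ with $0<s'<h(t,\theta)$. Hence
\[
|S|\le C\int_{\Gamma(t)}h\,dS\le C\max_Mm(t,\cdot).
\]
If $S=\Omega(t)$, then $|S|=|\Omega(0)|$ by incompressibility. Otherwise, since $\DD$ is connected, some point of $\Omega(t)$ is at distance exactly $h_*/2$ from $\Gamma(t)$, and $S$ contains a ball of radius $h_*/2$. In either case $\max m(t,\cdot)\ge c$. By \eqref{mlip}, $m(t,\cdot)\ge c/2$ on a ball in $M$ whose radius $c'$ does not depend on $t$.

Cover $M$ by finitely many open balls $O_i$ of radius $c'/2$. Every orbit of $\varphi$ is dense, so for each $i$ the open sets $\varphi_{-s}(O_i)$, $s\in\R$, cover $M$. By compactness there is $s_0$ such that every orbit segment $\{\varphi_sy:|s|\le s_0\}$ meets every $O_i$, and hence every ball of radius $c'$. For each $y$ we can thus apply \eqref{along} with some $|s|\le s_0$ for which $\Lambda(t,\varphi_sy)\le C$. This proves (3). \qed

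\medskip
Corollary \ref{cor} follows from Lemma \ref{contact} and parts (2) and (3) of Theorem \ref{thm3d}.

\section{The Planar Case}\label{planar}
We now prove Theorem \ref{thm2d}. In this section $\eta(t,\cdot):\overline{\Omega(0)}\to\overline{\Omega(t)}$ is the area-preserving flow map of the whole phase, and the constants depend only on the initial data.

\subsection{A material collar of closed field lines}
The field $B(0)$ is divergence free and tangent to $\Gamma(0)$. So in a one-sided neighbourhood of this curve we can write $B(0)=\nabla^\perp F_0$, with $F_0=0$ on $\Gamma(0)$. By hypothesis $\nabla F_0\ne0$ on $\Gamma(0)$. Replacing $B$ by $-B$ if necessary, we may assume that $F_0>0$ next to the curve. For all small $\delta>0$, the set $\mathcal C_\delta=\{0\le F_0\le\delta\}$ in this neighbourhood is a closed annulus of area at most $C_3\delta$. It is bounded by $\Gamma(0)$ and the Jordan curve $\{F_0=\delta\}$.

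Let $\mathcal C_\delta(t)=\eta(t,\mathcal C_\delta)$, with boundary curves $\Gamma(t)$ and $\Gamma_\delta(t)$, and let $F=F_0\circ\eta(t,\cdot)^{-1}$. The proof of Lemma \ref{frozen} gives $B\circ\eta=(B(0)\cdot\p)\eta$ throughout the phase. Together with $\det\p\eta=1$, this yields $B=\nabla^\perp F$ on $\mathcal C_\delta(t)$. Moreover $F=0$ on $\Gamma(t)$, $F=\delta$ on $\Gamma_\delta(t)$, and $|\mathcal C_\delta(t)|\le C_3\delta$.

\subsection{The length-area estimate}
Define $r_*$ by requiring that $2\pi r_*^2$ be the area enclosed by $\Gamma(0)$. For small $\delta$, both $\Gamma(t)$ and $\Gamma_\delta(t)$ enclose an area of at least $\pi r_*^2$. Hence neither curve lies in a disc of radius less than $r_*$.

Let $d=\dist(\Gamma(t),\Gamma_\delta(t))$, attained at $q\in\Gamma(t)$. If $d<r<r_*$, the circle of radius $r$ about $q$ meets both curves. So it contains an arc $\mathfrak a_r\subset\mathcal C_\delta(t)$ joining them, and
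\[
\delta^2\le\Big(\int_{\mathfrak a_r}|B|\,ds\Big)^2\le2\pi r\int_{\mathfrak a_r}|B|^2\,ds.
\]
Divide by $2\pi r$ and integrate over $d<r<r_*$. By \eqref{energy},
\[
\frac{\delta^2}{2\pi}\log\frac{r_*}{d}\le\int_{\Omega(t)}|B|^2\le2\mathcal E.
\]
Thus $d\ge r_*\exp(-4\pi\mathcal E/\delta^2)$, and this also holds trivially if $d\ge r_*$.

Take $\delta=\epsilon/C_3$ and $\Omega_\epsilon(t)=\Omega(t)\setminus\mathcal C_\delta(t)$. This is the component of $\R^2\setminus\Gamma_\delta(t)$ that does not contain $\Gamma(t)$. It is connected, and its distance from $\Gamma(t)$ is $d$. This proves \eqref{core}.

\subsection{Absence of pinch-off}
Let $\Gamma_*$, $q_1$ and $q_2$ be as in the theorem. For some $r>0$ and all large $k$, the discs of radius $r$ about $q_1$ and $q_2$ avoid $\Gamma_*$ and lie in $\Omega(t_k)$. Fix $\epsilon<\min\{\epsilon_0,\pi r^2\}$. By \eqref{core}, the connected set $\Omega_\epsilon(t_k)$ meets both discs, and it avoids $\Gamma_*$ when $k$ is large. Hence $q_1$ and $q_2$ lie in the same component of $\R^2\setminus\Gamma_*$. This completes the proof of Theorem \ref{thm2d}. \qed

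\begin{thebibliography}{99}

\bibitem{CKS} Caflisch, R. E., Klapper, I., and Steele, G. (1997).
Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD.
{\em Communications in Mathematical Physics}, 184: 443--455.

\bibitem{CL} Cai, Y. and Lei, Z. (2024).
Global current-vortex sheets in the two-dimensional ideal incompressible MHD.
{\em arXiv:2410.20782}.

\bibitem{CCFGG} Castro, A., C\'ordoba, D., Fefferman, C., Gancedo, F., and G\'omez-Serrano, J. (2013).
Finite time singularities for the free boundary incompressible Euler equations.
{\em Annals of Mathematics}, 178: 1061--1134.

\bibitem{CEH} C\'ordoba, D., Enciso, A., and Hernandez, M. (2025).
Splash-squeeze singularities and analytic breakdown in ideal incompressible MHD.
{\em arXiv:2512.02144}.

\bibitem{CMST} Coulombel, J.-F., Morando, A., Secchi, P., and Trebeschi, P. (2012).
A priori estimates for 3D incompressible current-vortex sheets.
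{\em Communications in Mathematical Physics}, 311: 247--275.

\bibitem{Courant} Courant, R. (1950).
{\em Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}. Interscience.

\bibitem{CS14} Coutand, D. and Shkoller, S. (2014).
On the finite-time splash and splat singularities for the 3-D free-surface Euler equations.
{\em Communications in Mathematical Physics}, 325: 143--183.

\bibitem{CS16} Coutand, D. and Shkoller, S. (2016).
On the impossibility of finite-time splash singularities for vortex sheets.
{\em Archive for Rational Mechanics and Analysis}, 221: 987--1033.

\bibitem{FIL} Fefferman, C., Ionescu, A. D., and Lie, V. (2016).
On the absence of splash singularities in the case of two-fluid interfaces.
{\em Duke Mathematical Journal}, 165(3): 417--462.

\bibitem{Gu} Gu, C.-H. (1980).
On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space.
{\em Communications on Pure and Applied Mathematics}, 33: 727--737.

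\bibitem{GW} Gu, X. and Wang, Y. (2019).
On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations.
{\em Journal de Math\'ematiques Pures et Appliqu\'ees}, 128: 1--41.

\bibitem{Hao} Hao, C. (2026).
A conditional no-splash criterion for two-fluid Euler--MHD interface.
{\em arXiv:2610.38555}.

\bibitem{LX} Liu, S. and Xin, Z. (2023).
Local well-posedness of the incompressible current-vortex sheet problems.
{\em arXiv:2309.03534}.

\bibitem{LZ} Luo, C. and Zhang, J. (2021).
A priori estimates for the incompressible free-boundary magnetohydrodynamics equations with surface tension.
{\em SIAM Journal on Mathematical Analysis}, 53(2): 2595--2630.

\bibitem{LY} Luo, T. and Yang, S. (2026).
Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension.
{\em arXiv:2607.00891}.

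\bibitem{SWZ} Sun, Y., Wang, W., and Zhang, Z. (2018).
Nonlinear stability of the current-vortex sheet to the incompressible MHD equations.
{\em Communications on Pure and Applied Mathematics}, 71: 356--403.

\bibitem{Wang} Wang, Y. (2012).
Critical magnetic number in the magnetohydrodynamic Rayleigh--Taylor instability.
{\em Journal of Mathematical Physics}, 53(7).

\end{thebibliography}
\end{document}
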